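\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{classical}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Polynomial phase mixing]{Polynomial Phase Mixing for Real Analytic Integrable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of correlations for real analytic integrable flows with any number of frequencies. The singular fibers are arbitrary, and the observables need not vanish near them. We prove that a power rate holds if and only if a Diophantine condition on the frequencies is satisfied. Under Kolmogorov's nondegeneracy condition, $C^s$ observables relax at the optimal rate $t^{-s}$ for all small $s$. As an application, we show that on the exterior of every rotating subextremal Kerr black hole, the macroscopic densities of a massive Vlasov gas with compactly supported H\"older data converge at this rate at almost every point of space.
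\end{abstract}

\maketitle

\section{Introduction}

This paper is about the rate of relaxation of correlations
\begin{equation}\label{corr}
\int u(\varphi_t z)\,v(z)\,d\mu(z),
\end{equation}
where $\varphi_t$ is the flow of a real analytic integrable system, $\mu$ is a smooth measure, and $u,v$ are H\"older continuous. Although the motion on each invariant torus is quasi-periodic, \eqref{corr} usually converges, because neighboring tori have different frequencies. This effect is called phase mixing, or Keplerian shear, and is a basic mechanism of relaxation in collisionless kinetic theory. Its qualitative form is well known. Below, $\av{u}$ is the mean of $u$ over the angles.

\begin{classical}[see \cite{KT,Mi,Th}]
Let $\varphi_t(b,\theta)=(b,\theta+t\omega(b))$ on $B\times\T^n$, where $B\subset\R^m$ is open and $\omega$ is $C^1$. If $\nabla(k\cdot\omega)\neq0$ almost everywhere for each $k\in\Z^n\setminus\{0\}$, then $u\circ\varphi_t\to\av{u}$ weakly as $t\to\infty$ for every $u\in L^2$.
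\end{classical}

To get a rate, one has to estimate oscillatory integrals with the phases $k\cdot\omega$. On regular bundles of tori this has been done under various hypotheses on $\omega$ by Thomine \cite{Th}, Moreno--Rioseco--Van Den Bosch \cite{MRV}, Boos--Saussol \cite{BS}, and Liu--Li \cite{LL}. Most integrable systems, however, have singular fibers, where both the frequencies and the angle coordinates degenerate. Rates valid up to these fibers are known for particular singularities. Examples are the pendulum in Faou--Horsin--Rousset \cite{FHR}, the cellular flow in Bru\`e--Coti Zelati--Marconi \cite{BCM}, and nondegenerate elliptic points in Had\v zi\'c--Rein--Schrecker--Straub \cite{HRSS}. These results have explicit exponents. They concern motion with one frequency, and depend on a precise local description of it. To our knowledge, no rate was known for general analytic systems, where no such description is available.

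A case of physical interest is a gas of massive particles around a Kerr black hole. There are three frequencies. The region of bound orbits contains degenerate tori, is bounded by a separatrix, and reaches spatial infinity. Rioseco and Sarbach \cite{RS} proved weak convergence in this region. Their theorem is for $L^p$ data and carries no rate. More recent work treats a Newtonian analogue \cite{GGNS} and nonlinear phase mixing near the Schwarzschild spacetime \cite{Eo}.

We settle the question of power rates in the analytic category. Theorem \ref{thmA} gives a necessary and sufficient condition, and the condition does not involve the singularities at all. Under Kolmogorov's condition, Theorem \ref{thmB} gives the optimal rate for observables of small H\"older exponent, together with a pointwise version for macroscopic densities. Theorem \ref{thmC} gives this rate on Kerr, for data that may be supported on bound, plunging and escaping orbits alike.

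The argument has three steps. We bound derivatives of the phase from below away from a bad set, estimate the integral on each box of a dyadic decomposition, and balance the result against the volume of the boxes near the bad set. This is a standard scheme for oscillatory integrals; Gilula \cite{Gi} uses it to prove Varchenko's estimate by real variable methods. The difficulty here lies in the first step. Near a hyperbolic equilibrium the frequency behaves like $1/|\log|b||$. So the phase is not subanalytic, and neither \L ojasiewicz's inequality nor the oscillatory integral bounds of Cluckers--Miller \cite{CM2} apply to it. We show that the frequencies are always quotients of polynomials in subanalytic functions and their logarithms. The logarithms can be removed by differential operators, and this gives power bounds for sublevel sets (Lemma \ref{lemA}). The distortion of the angle coordinates is also bounded by a power, because the linearized flow is unipotent (Lemma \ref{lemB}). No normal form is needed.

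\subsection{Conventions and terminology}
We write $\T^n=\R^n/\Z^n$, and $|S|$ is the Lebesgue measure of $S$. Observables may be complex valued. The word \textbf{definable} means globally subanalytic. Semialgebraic sets, bounded subanalytic subsets of $\R^d$, and restrictions of analytic functions to closed cubes are definable. The facts we need about this class are listed in Section \ref{facts}.

The notation $f\lesssim g$ means $f\le Cg$, where $C$ does not depend on the time, the observables, the point, or the scale $\delta$. The letters $N$ and $c$ denote large and small positive constants of the same kind. Scales satisfy $0<\delta\le1/2$, so a bound $C\delta^{-N}$ can be written as $\delta^{-N}$ after increasing $N$.

\section{Main results}

Let $M$ be a real analytic manifold of dimension $d=n+m$. An \textbf{analytic integrable system} on $M$ consists of commuting analytic vector fields $X_1,\dots,X_n$ and an analytic map $F=(f_1,\dots,f_m)$ with $X_if_j=0$ for all $i,j$. The flow of $X_1$ is denoted by $\varphi_t$. The main example is a Liouville integrable Hamiltonian $f_1$, where $m=n$ and $X_i$ is the Hamiltonian field of $f_i$. The general definition, due to Bogoyavlenskij \cite{Bo}, also covers superintegrable and non-Hamiltonian systems.

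A point is \textbf{regular} if the $X_i$ are independent there and so are the $df_j$. A \textbf{Liouville torus} is a compact connected component of a level set of $F$ in the set of regular points. By Liouville's theorem \cite{Bo}, each such torus has a neighborhood with analytic coordinates $(b,\theta)\in B\times\T^n$, where $b=F$ and each $X_i$ is a combination of the $\partial_{\theta_j}$ with coefficients depending only on $b$. In particular $X_1=\omega(b)\cdot\partial_\theta$. The \textbf{frequency vector} $\omega$ is unique up to $GL_n(\Z)$.

Call an open set $W\subset M$ \textbf{tame} if $M$ has an analytic embedding in a Euclidean space under which $W$, $F|_W$ and the $X_i|_W$ are definable. Every relatively compact open subanalytic set is tame, by Grauert's embedding theorem \cite{Gr}. If the system is semialgebraic, then $M$ itself is tame. We fix a tame set $W$, such an embedding, and the induced Riemannian metric, and we put
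\[
\Omega=\text{the union of all Liouville tori contained in }W.
\]
This set is open. For a Liouville integrable Hamiltonian with $F$ proper, one can take $W$ to be the preimage of any open cube, and then $\Omega$ has full measure in $W$ by Sard's theorem. Nothing is assumed about the singularities on $\partial\Omega$.

We begin with the class of functions to which the frequencies belong. Let $U\subset\R^d$ be bounded, open, connected and definable, and let
\[
\rho(z)=\min\{1,\dist(z,\partial U)\}.
\]
Let $\cA(U)$ be the ring of real functions on $U$ that are analytic and definable. Let $\cC(U)$ be the ring generated by $\cA(U)$ and the logarithms of its positive elements. Finally, let $\cR(U)$ be the ring of quotients $f/g$ with $f,g\in\cC(U)$ and $|g|\gtrsim\rho^N$ for some $N$.

\begin{lemma}\label{lemA}
The ring $\cR(U)$ is closed under differentiation, and each of its elements is $O(\rho^{-N})$ for some $N$. If $J\in\cR(U)$ is not identically zero, then there is $c>0$ such that
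\[
\big|\{z\in U:\ \min(\rho(z),|J(z)|)<\delta\}\big|\lesssim\delta^{c}.
\]
\end{lemma}

The next lemma connects this class with the dynamics.

\begin{lemma}\label{lemB}
Fix a compact set $K\subset M$ and an analytic atlas. Up to a null set, $K\cap\Omega$ is covered by finitely many disjoint open sets $U\subset\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $U$ lies in a closed coordinate cube of one chart, and is connected and definable in this chart.
\item[(ii)] There are $\omega\in\cR(U)^n$ and an analytic map $\Psi:U\times\T^n\to\Omega$ such that, locally in suitable angle coordinates, $\omega(z)$ is the frequency vector at $z$ and $\Psi(z,\theta)$ is the translate of $z$ by $\theta$. In particular, $\varphi_tz=\Psi(z,t\omega(z))$.
\item[(iii)] $|D\Psi(z,\theta)|\lesssim\rho(z)^{-N}$ for some $N$.
\end{itemize}
\end{lemma}

To a Liouville torus $\Lambda$ we attach the linear space
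\[
Z=Z(\Lambda)=\{k\in\R^n:\ k\cdot\omega\text{ is constant near }\Lambda\}.
\]
Fourier modes with $k\in Z\cap\Z^n$ are not sheared, so they cannot decay. Let $P$ be the projection onto these modes. That is, $Pu$ is the average of $u$ over translations by the subtorus
\[
\T_Z=\{\theta\in\T^n:\ k\cdot\theta\in\Z\text{ for all }k\in Z\cap\Z^n\}.
\]
If $Z\cap\Z^n=\{0\}$, then $Pu$ is the mean $\av{u}$ of $u$ over each torus. We say that $Z$ is \textbf{Diophantine} if, for some $N_0$,
\begin{equation}\label{dio}
\dist(k,Z)\gtrsim|k|^{-N_0}\qquad\text{for all }k\in\Z^n\setminus Z.
\end{equation}
Every rational subspace is Diophantine. So the condition always holds if $n=1$, and it holds whenever the values of $\omega$ do not lie in an affine hyperplane.

Let $\mu$ be a measure on $M$ with smooth positive density. It need not be invariant. For $K$ compact and $0<s\le1$, let $C^s_K$ be the space of $s$-H\"older functions on $M$ that vanish outside $K$, with the usual norm $\|\cdot\|_s$. Define
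\[
I(t)=\int_\Omega (u-Pu)(\varphi_tz)\,v(z)\,d\mu(z).
\]

\begin{theorem}\label{thmA}
The following are equivalent.
\begin{itemize}
\item[(i)] $Z(\Lambda)$ is Diophantine for every Liouville torus $\Lambda\subset\Omega$.
\item[(ii)] For every compact $K\subset M$ and every $0<s\le1$ there is $\gamma>0$ such that
\[
|I(t)|\lesssim|t|^{-\gamma}\|u\|_s\|v\|_s\qquad\text{for all }u,v\in C^s_K\text{ and }|t|\ge1.
\]
\item[(iii)] For each pair $u,v\in C_c^\infty(\Omega)$ there is $\gamma>0$ such that $I(t)=O(|t|^{-\gamma})$ as $|t|\to\infty$.
\end{itemize}
\end{theorem}

For the sharp estimate, let $\pi:M\to\Sigma$ be an analytic submersion and let $dx$ be a smooth positive density on $\Sigma$. Write $\mu=\int\mu_x\,dx$, where $\mu_x$ is a smooth measure on $\pi^{-1}(x)$. We say that the system \textbf{twists along $\pi$} if the differential of the frequency vector, restricted to $\ker d\pi$, has rank $n$ on a dense subset of $\Omega$. By analyticity, it is enough to check this at one point of each component of $\Omega$.

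If $\Sigma$ is a point, then $\mu_x=\mu$, and for a Liouville integrable Hamiltonian the hypothesis is Kolmogorov's condition. If $\pi$ is the projection $T^*\Sigma\to\Sigma$, then integrals against $\mu_x$ are the macroscopic densities of kinetic theory.

\begin{theorem}\label{thmB}
Assume that the system twists along $\pi$, and let $K\subset M$ be compact.
\begin{itemize}
\item[(i)] There are $s_0\in(0,1)$ and $\Gamma\in L^1(\Sigma)$ such that, for almost every $x\in\Sigma$,
\[
\Big|\int_\Omega\big(u\circ\varphi_t-\av{u}\big)\,v\,d\mu_x\Big|\le\Gamma(x)\,|t|^{-s}\,\|u\|_s\|v\|_s
\]
for all $0<s\le s_0$, all $u,v\in C^s_K$, and all $|t|\ge1$.
\item[(ii)] The rate is optimal. If the interior of $K\cap\Omega$ contains a Liouville torus and $0<s<1$, there are $u,v\in C^s_K$, with $u$ smooth, such that $I(t)$ is not $o(t^{-s})$.
\end{itemize}
\end{theorem}

Smoother observables relax at least at the rate $t^{-s_0}$. The proof does not compute $s_0$, and Section \ref{examples} shows that it has no positive lower bound independent of the system.

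For the last theorem, let $\Sigma$ be a slice of constant Boyer--Lindquist time in the exterior of a Kerr black hole of mass $1$ and rotation parameter $0<a<1$. Future directed geodesics of unit mass, parametrized by this time, define an integrable Hamiltonian flow $\varphi_t$ on $T^*\Sigma$, described in Section \ref{kerr}. The solution of the Vlasov equation with initial datum $f_0$ is $f(t)=f_0\circ\varphi_{-t}$. Let $f_\infty$ be the stationary solution equal to $\av{f_0}$ on the Liouville tori and to $0$ elsewhere. We take $\mu$ to be Liouville measure and write $dp$ for $d\mu_x$.

\begin{theorem}\label{thmC}
For every compact $K\subset T^*\Sigma$ there are $s_0\in(0,1)$ and $\Gamma\in L^1(\Sigma)$ such that, for almost every $x\in\Sigma$,
\[
\Big|\int_{T_x^*\Sigma}\big(f(t)-f_\infty\big)\,v\,dp\Big|\le\Gamma(x)\,|t|^{-s}\,\|f_0\|_s\|v\|_s
\]
for all $0<s\le s_0$, all $f_0,v\in C^s_K$, and all $|t|\ge1$. If the interior of $K$ contains a Liouville torus, the rate is optimal, even for smooth $v$.
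\end{theorem}

Over a compact subset of $\Sigma$, the conservation laws keep the momenta in the supports of $f(t)$ and $f_\infty$ bounded. So the theorem applies there to the particle current and to the energy-momentum tensor, although their weights $v$ are not compactly supported in $p$.

\section{Analyticity and definable sets}

\subsection{Why the hypotheses are needed}\label{examples}
Suppose that $I(t)=\int e^{2\pi ity}\,d\nu(y)$ for a finite positive measure $\nu$ on $\R$. Integrating the Fej\'er kernel against $\nu$ shows that an interval $S$ of length $\eps\le 1$ satisfies $\nu(S)\lesssim\eps\int_{|t|\le1/\eps}|I(t)|\,dt$. Hence, for $0<\gamma<1$,
\begin{equation}\label{frostman}
I(t)=O(|t|^{-\gamma})\quad\Longrightarrow\quad\nu(S)\lesssim|S|^\gamma\ \text{ for all intervals }S.
\end{equation}

Consider a Hamiltonian $H(p)$ on $T^*\T$, and take $u=\overline v=\chi(p)e^{2\pi i\theta}$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. Then $\nu$ is the image of $\chi^2dp$ under $H'$. For $H=p^{l+1}$, we have $\nu([-\eps,\eps])\gtrsim\eps^{1/l}$, so $s_0\le1/l$ in Theorem \ref{thmB}. For $H'=e^{-1/p^2}$, we have $\nu([-\eps,\eps])\gtrsim|\log\eps|^{-1/2}$, and there is no power rate. Thus Theorems \ref{thmA} and \ref{thmB} fail for $C^\infty$ systems.

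Condition \eqref{dio} is not automatic either. For $H=(p_1+\lambda p_2)^2$ on $T^*\T^2$, the space $Z$ is the line $k_1+\lambda k_2=0$. If $\lambda$ is a Liouville number, phase mixing takes place, but by Theorem \ref{thmA} it has no power rate.

\subsection{Facts about definable sets}\label{facts}
Derivatives of definable maps, suprema over definable families, and connected components of definable sets are definable. A definable set has finitely many components. A continuous definable path on $[0,1]$ is $C^1$ off a finite set and has piecewise monotone coordinates, so it is absolutely continuous. We also use the following results. For (D1)--(D3), see van den Dries--Miller \cite{DM}.

\begin{itemize}
\item[(D1)] \emph{Cell decomposition.} Given finitely many definable functions on a definable subset of $\R^d$, the set is a finite disjoint union of connected definable cells such that the functions are analytic on the open cells. The other cells are null.
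\item[(D2)] \emph{Hardt's theorem.} If $F:V\to\R^m$ is continuous and definable, then $\R^m$ has a finite partition into cells $B$ with the following property. For $b_0\in B$, there is a definable homeomorphism $h:B\times F^{-1}(b_0)\to F^{-1}(B)$ with $F(h(b,y))=b$.
\item[(D3)] \emph{\L ojasiewicz's inequality.} A continuous definable function on a bounded open definable set is $O(\rho^{-N})$ for some $N$.
\item[(D4)] \emph{Tubes} \cite{YC}. The $\delta$-neighborhood of a bounded definable set with empty interior has measure $O(\delta)$.
\item[(D5)] \emph{Integration} (Comte--Lion--Rolin \cite{CLR}; see \cite[Theorem 1.3]{CM1}). Let $g$ be definable on $B\times\R$, with $g(b,\cdot)$ integrable for every $b\in B$. Then $\int g(b,r)\,dr$ is a polynomial in finitely many definable functions on $B$ and logarithms of positive definable functions on $B$.
\end{itemize}

\section{Proof of Lemma \ref{lemA}}

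The ring $\cA(U)$ is closed under differentiation, and $\partial_i\log g=\partial_ig/g$ lies in $\cA(U)$ if $g\in\cA(U)$ is positive. Hence $\cC(U)$ and $\cR(U)$ are closed under differentiation. The growth bound follows from (D3) and the inequality $|\log g|\le g+1/g$. It remains to prove the sublevel estimate.

\subsection{Removing the logarithms}
The following proposition is proved by a minimality argument familiar from differential algebra.

\begin{proposition}\label{elim}
If $f\in\cC(U)$ is not identically zero, there are $L\ge1$ and $q_\beta\in\cA(U)$ such that $h=\sum_{|\beta|\le L}q_\beta\,\partial^\beta f$ belongs to $\cA(U)$ and is not identically zero.
\end{proposition}

\begin{proof}
Write $f$ as a polynomial over $\cA(U)$ in $y=(\log g_1,\dots,\log g_r)$. Let $\mathcal M$ be the set of all finite sums $\sum q_\beta\partial^\beta f$ with $q_\beta\in\cA(U)$. It is an $\cA(U)$-module, it is closed under differentiation, and its elements are polynomials in $y$ over $\cA(U)$.

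Order $\N^r$ by total degree, and lexicographically within each degree. This is a well-ordering. Every nonzero $h\in\mathcal M$ has at least one representation
\[
h=a\,y^\nu+\sum_{\nu'<\nu}a_{\nu'}y^{\nu'},\qquad a,a_{\nu'}\in\cA(U),\quad a\not\equiv0.
\]
Choose $h$ and its representation so that $\nu$ is least possible. Differentiating $y^\nu$ produces only monomials of smaller degree. So $a\,\partial_ih-(\partial_ia)h$, which lies in $\mathcal M$, can be written with exponents smaller than $\nu$. By minimality it vanishes, for every $i$. Thus $h/a$ is constant on a ball where $a\neq0$. Since $U$ is connected and both functions are analytic, $h$ is a constant multiple of $a$.
\end{proof}

\subsection{Van der Corput's lemma on a small cube}
We need the classical estimates with polynomial control of the constants.

\begin{proposition}\label{vdc}
For each integer $L\ge1$ there is $c_0=c_0(d,L)\in(0,1)$ with the following property. Let $A\ge2$, and let $Q\subset\R^d$ be a cube of side $\ell\le c_0A^{-2}$. Let $\psi$ be a smooth real function on $Q$ whose partial derivatives of orders $1,\dots,L+1$ are bounded by $A$. If $|\partial^\beta\psi(z_0)|\ge1/A$ for some $z_0\in Q$ and some $|\beta|\le L$, then
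\begin{equation}\label{sub}
|\{z\in Q:|\psi(z)|<\eps\}|\lesssim\ell^{d-1}(A\eps)^{1/L}\qquad(\eps>0).
\end{equation}
If moreover $\beta\neq0$, then
\begin{equation}\label{osc}
\Big|\int_Qe^{i\lambda\psi}\,dz\Big|\lesssim\ell^{d-1}(A/|\lambda|)^{1/L}\qquad(\lambda\ne0).
\end{equation}
The implicit constants depend only on $d$ and $L$.
\end{proposition}

\begin{proof}
Let $l=|\beta|$. We may assume $A\eps\le1/2$ and $|\lambda|\ge A$, since otherwise the bounds are trivial. If $l=0$, then $|\psi|\ge1/(2A)$ on $Q$ and the set in \eqref{sub} is empty.

If $l\ge1$, polarization gives a unit vector $e$ with $|\partial_e^l\psi(z_0)|\gtrsim1/A$. For small $c_0$ this bound persists on $Q$. Lines parallel to $e$ meet $Q$ in intervals. On each of them, the sublevel set has length $O((A\eps)^{1/l})$ by \cite[\S2]{CCW}. For $l\ge2$, the oscillatory integral over the interval is $O((A/|\lambda|)^{1/l})$ by van der Corput's lemma \cite[Chapter VIII]{St}. For $l=1$, one integration by parts bounds it by $O((A+\ell A^3)/|\lambda|)=O(A/|\lambda|)$. Now integrate over the lines and use $l\le L$.
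\end{proof}

\subsection{The sublevel estimate}
Write $J=f/g$ as in the definition of $\cR(U)$, and apply Proposition \ref{elim} to $f$. The set $S=\partial U\cup\{h=0\}$ is compact and definable, with empty interior. For $0<\eta\le1/2$, let $U_\eta=\{z\in U:\dist(z,S)\ge\eta\}$. By (D4), $|U\setminus U_\eta|\lesssim\eta$.

Apply (D3) to $1/h$ on $U\setminus S$, and use the growth bounds for $g$, the $q_\beta$, and the derivatives of $f$. We obtain $N\ge1$ such that, with $A=\eta^{-N}$,
\[
|g|\le A\quad\text{and}\quad\max_{|\beta|\le L}|\partial^\beta f|\ge1/A\qquad\text{on }U_\eta,
\]
while the derivatives of $f$ up to order $L+1$ are bounded by $A$ on $U_{\eta/2}$.

Cover $U_\eta$ by $O(\ell^{-d})$ grid cubes that meet it, where the side $\ell$ is a small constant times $A^{-2}$. These cubes lie in $U_{\eta/2}$. By \eqref{sub} with $\psi=f$ and $\eps=A\delta$,
\[
|\{z\in U:|J|<\delta\}|\lesssim\eta+\ell^{-1}(A^2\delta)^{1/L}\lesssim\eta+\eta^{-4N}\delta^{1/L}.
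\]
For small $\delta$, choose $\eta$ so that the last two terms are equal. Since $|\{\rho<\delta\}|\lesssim\delta$ by (D4), Lemma \ref{lemA} follows. \qed

\section{Proof of Lemma \ref{lemB}}

Let $V$ be the set of regular points of $W$. For $\sigma\in\R^n$, write $X_\sigma=\sum\sigma_iX_i$, and let $\Phi^\sigma$ be the time one map of $X_\sigma$ on $\Omega$. On $V$, the fields $X_i$ form a basis of $\ker dF$. So every tangent vector $\xi$ splits uniquely as
\begin{equation}\label{split}
\xi=X_{\alpha(\xi)}+Y(dF(\xi)),\qquad Y(dF(\xi))\perp\ker dF.
\end{equation}
This defines an $\R^n$-valued one-form $\alpha$ and a field of linear maps $Y:\R^m\to TM$. Both are analytic and definable on $V$.

\subsection{The periods}
We first split $\Omega$ into finitely many bundles of tori. A decomposition of this kind was used by Taimanov \cite{Ta} for analytically integrable geodesic flows.

The Liouville tori in $W$ are exactly the compact components of the fibers of $F|_V$. Apply (D2) to $F|_V$. Since this map is a submersion, the preimages of the cells that are not open are null. For an open cell $B$ and a compact component $\Lambda$ of the fiber over $b_0\in B$, call $h(B\times\Lambda)$ a \textbf{chamber}. It is the union of the Liouville tori $\Lambda_b=h(\{b\}\times\Lambda)$. The chambers are definable and disjoint, there are finitely many of them, and they fill $\Omega$ up to a null set.

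Fix a chamber, and let $\Pi_b=\{\sigma:\Phi^\sigma=\mathrm{id}\text{ on }\Lambda_b\}$ be the period lattice. For $z\in\Lambda_b$, the map $\sigma\mapsto\Phi^\sigma z$ identifies $\R^n/\Pi_b$ with $\Lambda_b$ and pulls $\alpha$ back to $d\sigma$. Hence integration of $\alpha$ is an isomorphism $H_1(\Lambda_b,\Z)\to\Pi_b$.

Choose closed orbits $\zeta_1,\dots,\zeta_n:[0,1]\to\Lambda$ corresponding to a basis of the period lattice of $\Lambda$. They are analytic on $[0,1]$, and so definable. The vectors
\[
\tau_j(b)=\int_0^1\alpha\big(\partial_r\,h(b,\zeta_j(r))\big)\,dr,\qquad1\le j\le n,
\]
form a basis of $\Pi_b$. Let $\tau(b)$ be the matrix with these columns. Since $h$ is continuous, the homology classes of the loops $h(b,\zeta_j)$ are locally constant in local coordinates $(b,\theta)$. So $\tau$ is analytic, and after a change of the angles by a matrix in $GL_n(\Z)$ we have $X_{\tau_j(b)}=\partial_{\theta_j}$.

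Set the integrand above equal to $0$ where the derivative does not exist. It is definable in $(b,r)$. It is integrable for each $b$, because the loop is absolutely continuous and $\alpha$ is bounded on $\Lambda_b$. By (D5), the entries of $\tau$ are polynomials in finitely many definable functions on $B$ and logarithms of such functions.

Now cover $K$ by finitely many closed coordinate cubes. Their parametrizations are definable. Remove from each cube the preceding ones, and intersect what remains with each chamber. Apply (D1) in the chart to the compositions with $F$ of the definable functions just found, and let $U$ run over the open cells. Then (i) holds, and the entries of $\tau\circ F$ lie in $\cC(U)$. Writing $\tau(z)$ for $\tau(F(z))$, define
\[
\omega(z)=\tau(z)^{-1}(1,0,\dots,0)^T,\qquad\Psi(z,\theta)=\Phi^{\tau(z)\theta}z.
\]
These are the frequency vector and the translation map. It remains to prove that $\omega\in\cR(U)^n$ and that (iii) holds.

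\subsection{A lower bound for the periods}
For $z\in U$, let $A(z)$ be the least number that is at least $2$ and bounds
\[
|dF|,\quad|\alpha|,\quad|Y|,\quad|X_\sigma|,\quad|DX_\sigma|,\quad|\mathcal L_{X_\sigma}\alpha|\qquad(|\sigma|=1)
\]
on the whole torus through $z$. Here $\mathcal L$ is the Lie derivative, and $DX_\sigma$ is the differential of $X_\sigma$ as a map into the ambient Euclidean space. The function $A$ is continuous. It is definable, because the torus through $z$ is a level set of $F$ in a chamber. By (D3), $A\lesssim\rho^{-N}$.

We use a simple form of Yorke's bound \cite{Yo}. Let $\sigma\ne0$ be a period, and put $\zeta(r)=\Phi^{r\sigma}z$. In the ambient space, $\zeta'$ is nonzero and has mean zero on $[0,1]$. Therefore
\[
\sup|\zeta'|\le\sup|\zeta''|\le A|\sigma|\sup|\zeta'|,
\]
so $|\sigma|\ge1/A$. Open balls of radius $1/(2A)$ about the lattice points are thus disjoint, and $|\det\tau|\gtrsim A^{-n}$. By Cramer's rule, $\omega\in\cR(U)^n$.

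\subsection{The linearized flow}
Gronwall's inequality would bound $D\Phi^\sigma$ only exponentially in $A|\sigma|$, which is not enough. Let $\xi(r)=D\Phi^{r\sigma}\xi(0)$, where $\xi(0)\in T_zM$ is a unit vector and $\sigma\in\R^n$ is arbitrary. The vector $\eta=dF(\xi(r))$ does not depend on $r$, and $|\eta|\le A$.

Since $\alpha(X_i)$ is constant and $[X_\sigma,X_i]=0$, the form $\mathcal L_{X_\sigma}\alpha$ vanishes on each $X_i$. By \eqref{split},
\[
\frac{d}{dr}\alpha(\xi(r))=(\mathcal L_{X_\sigma}\alpha)(\xi(r))=(\mathcal L_{X_\sigma}\alpha)(Y\eta).
\]
The right side is at most $A^3|\sigma|$ in norm. Integrating and using \eqref{split} again gives
\[
|D\Phi^\sigma(z)|\le2A^2+A^4|\sigma|.
\]
It suffices to consider $\theta\in[0,1]^n$. By Lemma \ref{lemA}, $\tau$ and $D\tau$ are bounded by a power of $1/\rho$. The chain rule now gives (iii). \qed

\section{Preliminaries for the proofs of Theorems \ref{thmA} and \ref{thmB}}\label{prelim}

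It is enough to estimate the contribution of one set $U$ from Lemma \ref{lemB}. Since $U$ is connected, $\omega$ is analytic, and $F$ is open on $U$, all tori meeting $U$ have the same space
\[
Z=\{k\in\R^n:\ k\cdot\omega\text{ is constant on }U\}.
\]
Normalize $\|u\|_s=\|v\|_s=1$. Let $\mu'$ be the density of $\mu$ in the chart, or that of $\mu_x$ in the case of Theorem \ref{thmB}. The function to be integrated is $G(z,t\omega(z))$, where
\[
G(z,\theta)=\Big(u(\Psi(z,\theta))-\int_{\T_Z}u(\Psi(z,\theta+\theta'))\,d\theta'\Big)v(z)\mu'(z).
\]
The Fourier coefficients of $G(z,\cdot)$ vanish for $k\in Z\cap\Z^n$.

In each proof we choose a determinant $J\in\cR(U)$ that is not identically zero, and set
\[
w=\min(\rho,|J|).
\]
By Lemma \ref{lemA}, $|\{w<\delta\}|\lesssim\delta^c$, and $\nabla J$ is bounded by a power of $1/\delta$ on $\{\rho\ge\delta/2\}$. Hence, for every sufficiently large integer $\kappa$,
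\begin{equation}\label{slow}
\text{a closed cube of side $\delta^\kappa$ that meets $\{w\ge\delta\}$ lies in $\{w\ge\delta/2\}\subset U$.}
\end{equation}
For $z,z'$ in such a cube, Lemma \ref{lemB}(iii) gives
\begin{equation}\label{holder}
|G|\lesssim1,\qquad|G(z,\theta)-G(z',\theta')|\lesssim\big(\delta^{-N}(|z-z'|+|\theta-\theta'|)\big)^s.
\end{equation}
Here $c$, $N$ and the implicit constants do not depend on $s$ or $\kappa$.

\section{Proof of Theorem \ref{thmA}}

It is clear that (ii) implies (iii).

\subsection{Sufficiency of the Diophantine condition}
Assume (i). If $Z=\R^n$, then $G=0$. Otherwise let $e_1,\dots,e_r$ be an orthonormal basis of $Z^\perp$, and put $g=(e_1\cdot\omega,\dots,e_r\cdot\omega)$. No nontrivial combination of the components of $g$ is constant. By analyticity, the vectors $\partial^\beta g(z_0)$ with $\beta\neq0$ span $\R^r$ at any $z_0\in U$. So there are multi-indices with $1\le|\beta^i|\le L$ such that
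\[
J=\det\big(\partial^{\beta^1}g,\dots,\partial^{\beta^r}g\big)\not\equiv0.
\]

For $k\notin Z$, we can write $k\cdot\omega=\text{const}+\dist(k,Z)\,\psi_k$, where $\psi_k$ is the inner product of $g$ with a unit vector. By Cramer's rule and Lemma \ref{lemA}, after increasing $N$ we have
\[
\max_i|\partial^{\beta^i}\psi_k|\ge\delta^N,\qquad\max_{|\beta|\le L+1}|\partial^\beta\psi_k|\le\delta^{-N}\qquad\text{on }\{w\ge\delta/2\},
\]
uniformly in $k$. Choose $\kappa$ so large that \eqref{slow} holds, $s(\kappa-N)\ge1$, and $2^{2N-\kappa}\le c_0$.

Let $Q$ be a grid cube of side $\ell=\delta^\kappa$ that meets $\{w\ge\delta\}$, with center $z_Q$. By \eqref{holder}, replacing $G(z,\theta)$ by $G(z_Q,\theta)$ on $Q$ causes an error $O(\delta)$. Next, replace $G(z_Q,\cdot)$ by its Fej\'er mean of order $R=\lceil\delta^{-2(N+1)/s}\rceil$ in each variable. The error is $O(\delta^{-N}R^{-s/2})=O(\delta)$.

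What remains is a trigonometric polynomial with $O(R^n)$ bounded coefficients, whose frequencies satisfy $k\notin Z$ and $|k|\lesssim R$. By \eqref{dio}, and by \eqref{osc} with $A=\delta^{-N}$ and $\lambda=2\pi t\dist(k,Z)$,
\[
\Big|\int_QG(z,t\omega(z))\,dz\Big|\lesssim|Q|\Big(\delta+R^n\ell^{-1}\big(\delta^{-N}R^{N_0}/|t|\big)^{1/L}\Big).
\]
The part of $U$ not covered by these cubes has measure $O(\delta^c)$. Summing, we find $N_1$ such that
\[
\Big|\int_UG(z,t\omega(z))\,dz\Big|\lesssim\delta^c+\delta+\delta^{-N_1}|t|^{-1/L}.
\]
For large $|t|$, take $\delta=|t|^{-1/(L(N_1+1))}$. This proves (ii).

\subsection{Necessity of the Diophantine condition}
Suppose that $Z=Z(\Lambda)$ is not Diophantine. Then there are distinct $k^j\in\Z^n\setminus Z$ with $|k^j|\ge2$ and
\[
0<\eps_j:=\dist(k^j,Z)\le|k^j|^{-j}.
\]
Use coordinates $(b,\theta)\in B\times\T^n$ on a neighborhood of $\Lambda$ in $\Omega$, with $B$ a ball, and write $d\mu=\mu'\,db\,d\theta$. Take a real nonzero $\chi\in C_c^\infty(B)$, and set
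\[
u=\chi(b)\sum_ja_je^{2\pi ik^j\cdot\theta},\qquad a_j=\eps_j^{1/\sqrt j},\qquad v=\overline u/\mu'.
\]
Since $a_j\le|k^j|^{-\sqrt j}$, both functions are smooth. Also $Pu=0$, and
\[
I(t)=\sum_ja_j^2\int\chi(b)^2e^{2\pi it\,k^j\cdot\omega(b)}\,db
\]
is the Fourier transform of a finite positive measure $\nu$.

On the support of $\chi$, the function $k^j\cdot\omega$ takes values in an interval $S_j$ of length $O(\eps_j)$. Hence $\nu(S_j)\gtrsim\eps_j^{2/\sqrt j}$. Since $\eps_j\to0$, \eqref{frostman} shows that $I(t)$ is not $O(|t|^{-\gamma})$ for any $\gamma>0$. So (iii) implies (i). \qed

\section{Proof of Theorem \ref{thmB}}

\subsection{The estimate on one cube}
Truncating Fourier series loses too much to give the exponent $s$. We use instead the cancellation of $G$ over each full period.

\begin{proposition}\label{wrap}
Let $A\ge2$, and let $Q\subset\R^n$ be a closed cube of side $\ell$, with $2\sqrt n\,\ell A^2\le1$. Let $\omega:Q\to\R^n$ be smooth, with $|D\omega|$, $|D^2\omega|$ and $|(D\omega)^{-1}|$ at most $A$. Let $0<s\le1$, and let $G$ be a continuous function on $Q\times\T^n$ such that
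\[
|G|\le1,\qquad\int_{\T^n}G(p,\theta)\,d\theta=0,\qquad|G(p,\theta)-G(p',\theta)|\le(A|p-p'|)^s.
\]
Then, for $t\neq0$ and with a constant depending only on $n$,
\[
\Big|\int_QG(p,t\omega(p))\,dp\Big|\lesssim|Q|\Big(\frac{A}{\ell|t|}\Big)^s.
\]
\end{proposition}

\begin{proof}
By Taylor's formula, $|\omega(p)-\omega(p')|\ge|p-p'|/(2A)$ on $Q$. Tile $\R^n$ by half-open cubes $T$ of side $1/|t|$. The sets $E_T=\omega^{-1}(T)$ partition $Q$, and have diameter at most $\eps=2\sqrt n\,A/|t|$. We may assume $\eps\le\ell$, since otherwise the estimate is trivial.

If $T$ meets $\omega(\partial Q)$, then $E_T$ lies within distance $\eps$ of $\partial Q$. Together these sets have measure $O(|Q|\eps/\ell)$.

The boundary of $\omega(Q)$ is contained in $\omega(\partial Q)$. So every other $T$ with $E_T\ne\emptyset$ lies inside $\omega(Q)$. For such a $T$, fix $p_T\in E_T$, and write $J=|\det D\omega|$. The map $y\mapsto ty$ sends $T$ onto a fundamental domain of $\Z^n$, so
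\[
\int_{E_T}G(p_T,t\omega(p))\,\frac{J(p)}{J(p_T)}\,dp=\frac1{J(p_T)}\int_TG(p_T,ty)\,dy=0.
\]
Since $|\nabla\log J|\le nA^2$, on $E_T$ we have $|J(p)/J(p_T)-1|\lesssim A^2\eps\le\eps/\ell$. Also $|G(p,\theta)-G(p_T,\theta)|\le(A\eps)^s\le(\eps/\ell)^s$. Hence the integral of $G(p,t\omega(p))$ over $E_T$ is $O(|E_T|(\eps/\ell)^s)$. Sum over $T$, and use $\eps/\ell\le(\eps/\ell)^s$.
\end{proof}

\subsection{Dyadic decomposition and summation}
Apply Lemma \ref{lemB} with charts $z=(x,y)$ in which $\pi(z)=x$. By the twist hypothesis, on each $U$ we can select $n$ of the variables $y$, denoted by $p$, such that
\[
J=\det\partial_p\omega\not\equiv0.
\]
In particular $Z=\{0\}$, so $Pu=\av{u}$ and $G(z,\cdot)$ has mean zero. Increase $N$ so that $\partial_p\omega$, $\partial_p^2\omega$ and $(\partial_p\omega)^{-1}$ are bounded by $\delta^{-N}$ on $\{w\ge\delta/2\}$. Fix an integer $\kappa$ such that \eqref{slow} holds and $2\sqrt n\,2^{2N-\kappa}\le1$. Neither $N$ nor $\kappa$ depends on $s$.

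For $j\ge1$, define $\cQ_j$ inductively as the family of half-open dyadic cubes of side $2^{-\kappa j}$ that meet $\{w\ge2^{-j}\}$ and are not contained in a cube of an earlier family. All these cubes are disjoint and lie in $U$. The families $\cQ_1,\dots,\cQ_j$ cover $\{w\ge2^{-j}\}$. So the cubes cover $U$ up to a null set, and for $j\ge2$ those of $\cQ_j$ lie in $\{w<2^{1-j}\}$.

Let $m_j(x)$ be the Lebesgue measure of the set of $y$ for which $(x,y)$ lies in a cube of $\cQ_j$. Lemma \ref{lemA} gives
\begin{equation}\label{volume}
\int m_j(x)\,dx\lesssim\sum_{Q\in\cQ_j}|Q|\lesssim2^{-cj}.
\end{equation}

On a cube of $\cQ_j$, freeze all variables other than $p$. By \eqref{holder}, Proposition \ref{wrap} applies to a constant multiple of $G$, with $A=2^{Nj}$ and $\ell=2^{-\kappa j}$. Integrate the resulting bound over the remaining $y$ variables, and sum over the cubes. For every $x$ outside a fixed null set, and every $s\le s_0$, this gives
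\[
\Big|\int_{\{y:(x,y)\in U\}}G(z,t\omega(z))\,dy\Big|\lesssim|t|^{-s}\sum_{j\ge1}2^{(N+\kappa)js_0}\,m_j(x).
\]
By \eqref{volume}, the sum is an integrable function of $x$ as soon as $s_0<c/(N+\kappa)$.

Choose $s_0$ to satisfy this for each of the finitely many sets $U$, and let $\Gamma$ be a constant times the total of the corresponding sums. The null set omitted in Lemma \ref{lemB} is $\mu_x$-null for almost every $x$, by Fubini's theorem. This proves (i).

\subsection{Optimality}
Take coordinates $(b,\theta)\in B\times\T^n$ on an open subset of $K\cap\Omega$, and write $d\mu=\mu'\,db\,d\theta$. By the twist hypothesis, there is a real nonzero $\chi\in C_c^\infty(B)$ with $\nabla\omega_1\ne0$ on its support. Put
\[
u=\chi(b)e^{2\pi i\theta_1},\qquad v=\frac{\overline u}{\mu'}\sum_{j\ge1}2^{-js}e^{-2\pi i2^j\omega_1(b)}.
\]
The series is a Weierstrass function of $\omega_1(b)$, so $v\in C^s_K$. We have $\av{u}=0$ and
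\[
I(t)=\sum_{j\ge1}2^{-js}g(t-2^j),\qquad g(t)=\int\chi^2e^{2\pi it\omega_1}\,db.
\]
Here $g(0)>0$, and $g(t)=O(1/|t|)$ by integration by parts. Since $|2^l-2^j|\ge2^{l-1}$ for $j\neq l$, we get $I(2^l)=2^{-ls}g(0)+O(2^{-l})$. This proves (ii). \qed

\section{Kerr geodesics and the proof of Theorem \ref{thmC}}\label{kerr}

Let $\Delta=r^2-2r+a^2$, let $r_+$ be its larger root, and write $\Sigma=(r_+,\infty)\times S^2$, with angles $(\vartheta,\phi)$ on $S^2$. We recall the separated equations of Carter \cite{Ca}; see also \cite[\S II]{RS}. The quantities $E=-p_t$, $L_z=p_\phi$ and
\begin{equation}\label{carter}
\cK=p_\vartheta^2+\Big(\frac{L_z}{\sin\vartheta}-aE\sin\vartheta\Big)^2+a^2\cos^2\vartheta
\end{equation}
are conserved. The mass shell condition reads
\begin{equation}\label{shell}
\Delta^2p_r^2=R(r):=\big(E(r^2+a^2)-aL_z\big)^2-\Delta\,(r^2+\cK).
\end{equation}
The future directed solution $E$ of these equations is an analytic function on $M=T^*\Sigma$, and $\varphi_t$ is its Hamiltonian flow. The flow is complete, because the time slices are Cauchy surfaces of the exterior. Along it,
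\begin{equation}\label{radial}
\frac{dr}{dt}=\pm\frac{\sqrt{R(r)}}{T},\qquad T=\frac{(r^2+a^2)\big(E(r^2+a^2)-aL_z\big)}{\Delta}+a(L_z-aE\sin^2\vartheta)>0,
\end{equation}
and $r$ reverses direction at a simple zero of $R$.

The components of $F=(E,L_z,\cK)$ are in involution and analytic on all of $M$, including the axis. Embedding $S^2$ in $\R^3$ makes the system semialgebraic. So we may take $W=M$, and then $\Omega$ is the union of all Liouville tori.

\subsection{Bound orbits}
We use the following result of Rioseco and Sarbach \cite[\S\S IV--V]{RS}, which they call the $A$-nondegeneracy condition: \emph{for $0<a<1$, the Jacobian of the three frequencies with respect to the actions is invertible for almost every bound orbit.} Hence $\partial\omega/\partial b$ has rank $3$ almost everywhere on $\Omega$.

Fix $x\in\Sigma$ off the axis. Near a momentum with $p_rp_\vartheta\neq0$, equations \eqref{carter} and \eqref{shell}, together with $p_\phi=L_z$, express the momentum as an analytic function of $F$. So $F$ restricted to $T_x^*\Sigma$ is a local diffeomorphism there. It follows that the system twists along $\pi:T^*\Sigma\to\Sigma$. Theorem \ref{thmB}(i), with $u=f_0$ and time $-t$, gives the required bound for the part of the integral over $\Omega$.

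\subsection{Plunging and escaping orbits}
Outside $\Omega$ we have $f_\infty=0$, and we must bound the measure of the points that are still in $K$ at a late time. The quartic $R$ has leading coefficient $E^2-1$. Set
\[
q=(E^2-1)\cdot R(r_+)\cdot\operatorname{disc}R.
\]
Each factor is a nonzero polynomial in $(E,L_z,\cK)$. For the discriminant, this can be seen by taking $E=L_z=0$ and $\cK=1$. Since $F$ is a submersion almost everywhere, $q$ is a nonzero analytic function on the connected manifold $M$. Put $q_*=\min(|q|,1/2)$.

\begin{proposition}\label{escape}
There is $N$ with the following property. Suppose that $z\in K\setminus\Omega$, that $F(z)$ is a regular value of $F$, and that $q(z)\ne0$. If $\varphi_tz\in K$, then $|t|\le q_*(z)^{-N}$.
\end{proposition}

\begin{proof}
Let $\delta=q_*(z)$. The coefficients of $R$ are bounded on $K$, so each of the three factors of $q$ has modulus $\gtrsim\delta$. Hence the complex roots $r_1,\dots,r_4$ of $R$ are $O(1/\delta)$. The formulas
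\[
\operatorname{disc}R=(E^2-1)^6\prod_{i<j}(r_i-r_j)^2,\qquad R(r_+)=(E^2-1)\prod_i(r_+-r_i)
\]
then show that the roots are at distance at least $\delta^{N_1}$ from each other and from $r_+$, for some $N_1$.

Let $S$ be the component of $\{r>r_+:R(r)\ge0\}$ containing the radius of $z$. If $S$ were compact, then by \eqref{carter} and \eqref{shell} the component of the level set of $F$ through $z$ would be compact. It would be a Liouville torus, contrary to $z\notin\Omega$. So $S$ is not compact. As the zeros of $R$ are simple, $S$ contains at most one of them, and the orbit has at most one radial turning point.

Between times $0$ and $t$, the radial motion therefore consists of at most two monotone pieces. Each endpoint of a piece is a root of $R$ or the radius of a point of $K$. After increasing $N_1$, the radius stays in $[r_++\delta^{N_1},\delta^{-N_1}]$. On this range,
\[
T\le\delta^{-N_2}\qquad\text{and}\qquad|R(r)|\ge\delta^{N_2}\min_i|r-r_i|
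\]
for some $N_2$, since all roots but the nearest are at distance at least $\delta^{N_1}/2$ from $r$. Integrating $|dt|=T\,|dr|/\sqrt R$ over the two pieces proves the proposition.
\end{proof}

By Sard's theorem, and because $F$ is a submersion almost everywhere, the proposition applies to almost every $z\in K\setminus\Omega$. For such $z$, the product $f_0(\varphi_{-t}z)v(z)$ vanishes unless $|t|^{-1}q_*(z)^{-N}\ge1$. So for almost every $x$, and all $s\le s_0$,
\[
\Big|\int_{T^*_x\Sigma\setminus\Omega}f(t)\,v\,dp\Big|\le|t|^{-s}\,\|f_0\|_\infty\|v\|_\infty\int_{K\cap T_x^*\Sigma}q_*^{-Ns_0}\,dp.
\]
Apply Lemma \ref{lemA} to $q$ on finitely many coordinate cubes covering $K$. It shows that $q_*^{-Ns_0}$ is integrable on $K$ when $s_0$ is small. Adding the last integral to $\Gamma(x)$ completes the proof of the estimate.

For optimality, take the pair $u,v$ constructed in the proof of Theorem \ref{thmB}(ii). Use $v$ as the initial datum and the smooth function $u$ as the weight. Liouville measure is invariant under $\varphi_t$ and under translations of the tori, and $\av{u}=0$. Hence $\int(f(t)-f_\infty)\,u\,d\mu=I(t)$, which is not $o(t^{-s})$. \qed

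\end{document}
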